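# Two diagonals and two shifts: an elementary proof that explicit space-time codes achieve the diversity–multiplexing tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elia, Kumar, Pawar, Kumar and Lu proved that explicit space-time codes achieve the Zheng–Tse tradeoff whenever the block length is at least the number of transmit antennas. We give a short, self-contained proof, including the converse. The tradeoff curve comes from multiplying two scalar estimates, one for each diagonal of a bidiagonal matrix. The code is built from two weighted cyclic shifts, and one reduction modulo a prime shows that its determinants do not vanish. We use no joint eigenvalue density, Laplace principle, theory of division algebras, decomposition of prime ideals, or Dirichlet's theorem. The proof also determines the optimal error probability up to a constant factor.

## 1. The theorem

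There are $n$ transmit antennas, $m$ receive antennas and $T\ge n$ time slots. Matrix norms are Frobenius norms, $*$ is the conjugate transpose, and an exponent $T$ is always a power.

A *code* $\mathcal C$ is a finite set of at least two complex $n\times T$ matrices $X$ with $\|X\|\le1$. The receiver knows $H$ and observes
$$Y=\sqrt\rho\,HX+W .$$
Here $H$ is $m\times n$, $W$ is $m\times T$, and all their entries are independent standard complex Gaussians. This is the model of [1], with $\rho=T\cdot\mathrm{SNR}$. Let $P_e(\mathcal C)$ be the error probability of maximum-likelihood decoding for a uniformly chosen codeword, and put
$$\delta(\mathcal C)=\min_{X\ne X'\in\mathcal C}\det\big((X-X')(X-X')^*\big).$$

Let $\ell=\min(m,n)$. Let $d$ be the piecewise linear function on $[0,\ell]$ joining the points $(k,(m-k)(n-k))$, $k=0,\dots,\ell$.

**Theorem.** *There are constants $c,C>0$, depending only on $m,n,T$, such that the following hold for all $\rho\ge1$ and $0\le r\le\ell$.*

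**(a) Determinant criterion.** *If $u\ge1$ and $\delta(\mathcal C)\ge\rho^{-r}/u$, then $P_e(\mathcal C)\le Cu^{m+n}\rho^{-d(r)}$.*

**(b) Converse.** *If $|\mathcal C|\ge2\rho^{rT}$, then $P_e(\mathcal C)\ge c\rho^{-d(r)}$.*

**(c) Explicit codes.** *The code $\mathcal C_M$ of Section 5 is linear in $T^2$ QAM symbols and does not depend on $m$. For $M=2\lceil\rho^{r/(2T)}\rceil$ it satisfies*
$$2\rho^{rT}\le|\mathcal C_M|\le C\rho^{rT},\qquad c\rho^{-d(r)}\le P_e(\mathcal C_M)\le C\rho^{-d(r)} .$$

In particular, the optimal diversity gain at multiplexing gain $r$ is $d(r)$ for every $T\ge n$, and one explicit family attains it for every number of receive antennas. This is the main result of [1]. Section 6 deduces the particular forms stated there, including the optimality of every cyclic-division-algebra code of the type considered in [1].

## 2. Previous proofs and what is new

**The curve.** Zheng and Tse [2] proved the converse at the level of exponents and showed that random codes attain $d(r)$ when $T\ge m+n-1$. They start from the joint eigenvalue density of a Wishart matrix, apply Laplace's principle, and solve an optimization problem. The refinement by Azarian and El Gamal [3] and the later extensions by Vehkalahti and Luzzi [4] follow this route. Slock [5] gave an alternative treatment through an ordered LDU decomposition.

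**The criterion.** Yao and Wornell [6] treated two antennas. Elia et al. [1] proved the general criterion, using a mismatched-eigenvalue inequality and the Wishart density. Tavildar and Viswanath [7] showed that it reduces error probability to outage probability for every fading law. Ordentlich and Erez [8] gave a finite-SNR form of their distance bound. To reach $d(r)$, these reductions still need the outage computation.

**The codes.** Division-algebra codes are due to Sethuraman, Rajan and Shashidhar [9], and non-vanishing determinants to Belfiore and Rekaya [10]. The construction in [1] uses composita of cyclic fields, Dirichlet's theorem, and the inert-prime criterion of Kiran and Rajan [11]. Later variants include [12, 13]. Li, Chen and Cioffi [14] use ramified primes and local norm groups. All these constructions for general $n$ rely on the theorem that a non-norm element defines a division algebra.

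The simplest complete proof I know in the literature combines [2], [7] and one of these constructions. The present proof has two new steps.

1. **Two diagonals.** After $H$ is bidiagonalized, each of the two diagonals gives a lower bound on $\det(I+\rho H^*H)$. Neither gives the correct exponent in general. But they are independent, and the product of their tail estimates has exactly the exponent $d(r)$. This replaces the Wishart density, Laplace's principle and the optimization. It also gives the inequality
$$\Pr\{\det(I+\rho H^*H)\le\rho^r\}\le\rho^{-d(r)}\qquad(\rho\ge1).$$

2. **Two shifts.** We use the matrices $Q^jS^k$, where $S$ and $Q$ are weighted cyclic shifts with $S^T=gI$ and $Q^T=gpI$. In this basis, invertibility follows from a single identity reduced modulo $p$. This replaces the non-norm theorem, the search for a non-norm element, and the integral basis.

The resulting bounds lose only constant factors, uniformly in $r$, where [1, 2] lose factors $\rho^{o(1)}$.

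The other ingredients are known, and are proved below for completeness. Gaussian bidiagonalization is from [15, 16]. The lower bound from the main diagonal goes back to Foschini and Gans [17], and upper bounds like the one in Lemma 1 appear in [18]. Inequality (5) is a crude form of the distance bounds in [7, 8], written with the regularized metric used in [19]. The converse uses the standard comparison with an auxiliary output distribution, as in [20]. The algebra generated by $S$ and $Q$ is a classical cyclic algebra of the ramified type used in [14]. The leading-term argument for it is modelled on the one for local division algebras [21].

## 3. Two diagonals

We use the base-times-height formula: $\det(AA^*)$ is the product of the squared distances from each row of $A$ to the span of the preceding rows. The rows may be taken in any order.

For $0\le j<\ell$, put
$$s_j=d(j)-d(j+1)=m+n-1-2j .$$
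Given $r$, fix an integer $k$ with $0\le k<\ell$ and $k\le r\le k+1$. Since $d(\ell)=0$,
$$d(r)=(k+1-r)s_k+\sum_{j>k}s_j. \tag{1}$$

Write $\Gamma(b)$ for the law of the squared norm of a standard Gaussian vector in $\mathbb C^b$. It has density $z^{b-1}e^{-z}/(b-1)!$ for $b\ge1$, and $\Gamma(0)$ is the point mass at $0$. Put
$$D_\rho=\det(I+\rho H^*H)=\det(I+\rho HH^*).$$

**Lemma 1.** *There are independent random variables $x_j\sim\Gamma(\max(m,n)-j)$ and $y_j\sim\Gamma(\ell-1-j)$, for $0\le j<\ell$, which are functions of $H$ and satisfy, for every $\rho>0$,*
$$\max\Big\{\prod_j(1+\rho x_j),\ \prod_j(1+\rho y_j)\Big\}\le D_\rho\le\prod_j\big(1+\rho(x_j+y_j)\big).$$

Note that the parameters of $x_j$ and $y_j$ add up to $s_j$.

*Proof.* Replacing $H$ by $H^*$ if necessary, assume $m\ge n$. Multiplying $H$ on either side by a unitary matrix does not change $D_\rho$.

Apply a unitary on the left to turn the first column into $(\sqrt{x_0},0,\dots,0)$. Then apply a unitary to the last $n-1$ columns to turn the rest of the first row into $(\sqrt{y_0},0,\dots,0)$. Choose each unitary as a function of the vector it reduces. It is then independent of the other entries on which it acts, so those entries remain standard Gaussian and independent of that vector.

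Thus $x_0\sim\Gamma(m)$, $y_0\sim\Gamma(n-1)$ and the lower right $(m-1)\times(n-1)$ Gaussian block are independent. Repeat on this block. Its column operation leaves its first column alone, so finished rows are not disturbed. After deleting zero rows, we obtain an $n\times n$ matrix $B$ with $B_{jj}=\sqrt{x_j}$, $B_{j,j+1}=\sqrt{y_j}$, and zeros elsewhere. Here $y_{n-1}=0$.

Now $D_\rho=\det(AA^*)$ for $A=[\,I\ \ \sqrt\rho B\,]$. The nonzero entries of row $j$ of $A$ are among $1$, $\sqrt{\rho x_j}$ and $\sqrt{\rho y_j}$. Bounding each height by the length of its row gives the upper bound.

The entries $1$ and $\sqrt{\rho y_j}$ lie in columns where all earlier rows vanish. So the squared height of row $j$ is at least $1+\rho y_j$. Similarly, $1$ and $\sqrt{\rho x_j}$ lie in columns where all later rows vanish. Taking the rows in reverse order gives the other lower bound. ∎

**Lemma 2.** *For $\rho\ge1$, $0\le r\le\ell$ and $u\ge1$,*
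$$\Pr\{D_\rho\le u\rho^r\}\le u^{m+n}\rho^{-d(r)}.$$

*Proof.* Let $a\ne b$ be nonnegative integers, let $z\sim\Gamma(b)$, and let $t>0$. Then
$$\Pr\{z\le t\}\le t^b,\qquad \mathbb E(1+\rho z)^{-a}\le\rho^{-\min(a,b)}. \tag{2}$$
The first bound is immediate, and so is the second when $\min(a,b)=0$. If $0<a<b$, use $\mathbb Ez^{-a}=(b-a-1)!/(b-1)!\le1$. If $0<b<a$, the expectation is at most
$$\int_0^\infty z^{b-1}(1+\rho z)^{-b-1}\,dz=\rho^{-b}/b .$$

Now let $z_j\sim\Gamma(a_j)$ be independent, with integers $a_0>\dots>a_{\ell-1}\ge0$. If $\prod_j(1+\rho z_j)\le t$, then
$$z_k\le\frac t\rho\prod_{j\ne k}(1+\rho z_j)^{-1}.$$
Condition on the variables other than $z_k$ and apply both parts of (2):
$$\Pr\Big\{\prod_j(1+\rho z_j)\le t\Big\}
\le\Big(\frac t\rho\Big)^{a_k}\prod_{j\ne k}\mathbb E(1+\rho z_j)^{-a_k}
\le\Big(\frac t{\rho^{k+1}}\Big)^{a_k}\rho^{-\sum_{j>k}a_j}. \tag{3}$$

If $D_\rho\le t$, both products on the left in Lemma 1 are at most $t$. These two events are independent. Multiplying (3) for $(x_j)$ by (3) for $(y_j)$ gives
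$$\Pr\{D_\rho\le t\}\le\Big(\frac t{\rho^{k+1}}\Big)^{s_k}\rho^{-\sum_{j>k}s_j}. \tag{4}$$
For $t=u\rho^r$, the right side equals $u^{s_k}\rho^{-d(r)}$ by (1). Finally, $s_k\le m+n$. ∎

## 4. The criterion and the converse

**Proof of (a).** Suppose $X$ is sent and the decoder returns $X'\ne X$. Put $\Delta=X-X'$. Both $\sqrt\rho HX$ and $\sqrt\rho HX'$ are within distance $\|W\|$ of $Y$, so $\sqrt\rho\,\|H\Delta\|\le2\|W\|$. Also $\|\Delta\|\le2$.

Let $F=(I+\rho H^*H)^{1/2}\Delta$. Each of the $n$ rows of $F$ has length at most $\|F\|$. Therefore
$$D_\rho\,\delta(\mathcal C)\le\det(FF^*)\le\|F\|^{2n}=\big(\|\Delta\|^2+\rho\|H\Delta\|^2\big)^n\le V, \tag{5}$$
where $V=(4+4\|W\|^2)^n\ge1$.

An error thus forces $D_\rho\le uV\rho^r$. The variable $V$ is independent of $H$ and has finite moments of all orders. Conditioning on $W$ and applying Lemma 2 gives
$$P_e(\mathcal C)\le\mathbb E[V^{m+n}]\;u^{m+n}\rho^{-d(r)}. \qquad ∎$$

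**Proof of (b).** Fix $H$ and put $K=I+4\rho HH^*$. For every codeword $X$ and every $Y$,
$$Y=[\,I\ \ 2\sqrt\rho H\,]\begin{bmatrix}Y-\sqrt\rho HX\\ X/2\end{bmatrix}.$$
The matrix $K^{-1/2}[\,I\ \ 2\sqrt\rho H\,]$ has orthonormal rows, so
$$\|K^{-1/2}Y\|^2\le\|Y-\sqrt\rho HX\|^2+\tfrac14 .$$
Whichever codeword is sent, the density of $Y$ is therefore at most $e^{1/4}\pi^{-mT}\exp(-\|K^{-1/2}Y\|^2)$. This function has integral $e^{1/4}(\det K)^T$. The decoding regions are disjoint, so
$$\Pr\{\text{correct decoding}\mid H\}\le e^{1/4}(D_{4\rho})^T/|\mathcal C|. \tag{6}$$

Put $r_j=1$ for $j<k$, $r_k=r-k$, and $r_j=0$ for $k<j<\ell$. Then $\sum_jr_j=r$, and $\sum_js_j(1-r_j)=d(r)$ by (1). Let $E$ be the event that
$$x_j+y_j\le t_j:=\frac{\rho^{r_j-1}}{16\ell T}\qquad\text{for all }j.$$
On $E$, Lemma 1 gives
$$(D_{4\rho})^T\le\Big(1+\frac1{4\ell T}\Big)^{\ell T}\rho^{rT}\le e^{1/4}\rho^{rT}.$$
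So on $E$ the right side of (6) is at most $\sqrt e/2<5/6$.

The variables $x_j+y_j\sim\Gamma(s_j)$ are independent, and $t_j\le1$. Integrating their densities gives
$$P_e(\mathcal C)\ge\frac16\Pr(E)\ge\frac16\prod_j\frac{t_j^{s_j}}{e\,s_j!}\ge c\rho^{-d(r)}. \qquad ∎$$

## 5. Two shifts

Choose a prime $p$ such that $4$ and $T$ both divide $p-1$.

Such a prime is easy to find. Put $q=4T$, and let $p$ be any prime factor of $\Phi_q(q)>1$, where $\Phi_q$ is the cyclotomic polynomial. Since $p\mid q^q-1$, we have $p\nmid q$, so $x^q-1$ has no repeated root modulo $p$. The root $q$ of $\Phi_q$ modulo $p$ is therefore not a root of $x^b-1$ for any proper divisor $b$ of $q$. Hence it has order $q$, and $q\mid p-1$.

Let $g$ be an integer that is a primitive root modulo $p$, and let $\zeta=e^{2\pi i/p}$. For $0\le j<T$, put
$$w_j=\prod_{\substack{0\le h<p-1\\ h\equiv j\ (\mathrm{mod}\ T)}}\big(1-\zeta^{g^h}\big).$$
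Then $w_0\cdots w_{T-1}=\Phi_p(1)=p$. Define the $T\times T$ matrices
$$S=\begin{pmatrix}0&g\\ I_{T-1}&0\end{pmatrix},\qquad Q=S\,\mathrm{diag}(w_0,\dots,w_{T-1}),$$
with $S=(g)$ if $T=1$. The $T$-th power of a weighted cyclic shift is the product of its weights times $I$. Hence
$$S^T=gI,\qquad Q^T=gpI. \tag{7}$$
For a $T\times T$ array $a=(a_{jk})$, put
$$L(a)=\sum_{j,k=0}^{T-1}a_{jk}\,Q^jS^k .$$

**Lemma 3.** *If the $a_{jk}$ lie in $\mathbb Z[i]$ and are not all zero, then $\det L(a)$ is a nonzero element of $\mathbb Z[i]$. In particular, $|\det L(a)|\ge1$.*

*Proof.* The entries of $L(a)$ lie in $R=\mathbb Z[i,\zeta]$. The odd prime $p$ is squarefree in $\mathbb Z[i]$. Eisenstein's criterion, applied to $\Phi_p(x+1)$, therefore shows that $\Phi_p$ is irreducible over $\mathbb Q(i)$. So $R\cong\mathbb Z[i][x]/(\Phi_p)$, and $\zeta,\dots,\zeta^{p-1}$ is a basis of $R$ over $\mathbb Z[i]$.

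*The determinant lies in $\mathbb Z[i]$.* Let $\sigma$ be the automorphism of $R$ that fixes $i$ and sends $\zeta$ to $\zeta^g$. It permutes the basis in one cycle. Its fixed elements are therefore the $\mathbb Z[i]$-multiples of $\zeta+\dots+\zeta^{p-1}=-1$.

We have $\sigma(w_j)=w_{j+1}$, with indices modulo $T$. The map $A\mapsto S^{-1}AS$ shifts the entries of a diagonal matrix in the same way, and both operations fix $S$. So, applying $\sigma$ entrywise,
$$\sigma(L(a))=S^{-1}L(a)S. \tag{8}$$
Hence $\sigma$ fixes $\det L(a)$.

*The determinant is nonzero.* Write $L(a)=\sum_jQ^jf_j(S)$, where $f_j(x)=\sum_ka_{jk}x^k$. After dividing $a$ by a power of $p$, we may assume that some $f_j$ is not divisible by $p$. Let $f_h$ be the first such polynomial. By (7),
$$gQ^{-h}L(a)=g\,f_h(S)+\sum_{j>h}g\,Q^{j-h}f_j(S)+\sum_{j<h}Q^{T+j-h}\,(f_j/p)(S). \tag{9}$$
Every term on the right has entries in $R$. Every term after the first contains a positive power of $Q$.

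Let $\pm\iota$ be the two square roots of $-1$ in $\mathbb F_p$. Since $\Phi_p(1)=p$, there are two ring homomorphisms $R\to\mathbb F_p$ given by $\zeta\mapsto1$ and $i\mapsto\pm\iota$. A Gaussian integer killed by both is divisible by $p$. So one of them sends $f_h$ to a nonzero polynomial $\bar f$ of degree less than $T$. This homomorphism kills every $w_j$, and hence $Q$. It therefore sends (9) to $g\bar f(S)$.

The polynomial $x^T-g$ is irreducible over $\mathbb F_p$. Indeed, a root $\alpha$ satisfies $\alpha^p=g^{(p-1)/T}\alpha$, and $g^{(p-1)/T}$ has order $T$, so $\alpha$ has $T$ distinct conjugates. Thus $\bar f$ has an inverse modulo $x^T-g$. Since $S^T=gI$, the matrix $g\bar f(S)$ is invertible over $\mathbb F_p$.

The determinant of (9) has a nonzero image in $\mathbb F_p$, so $\det L(a)\ne0$. ∎

*Example.* For $T=2$, take $p=5$ and $g=2$. Then $w_0,w_1=(5\mp\sqrt5)/2$, and
$$\det L(a)=a_{00}^2-2a_{01}^2+10\big(a_{00}a_{11}-a_{01}a_{10}+2a_{11}^2-a_{10}^2\big).$$

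**The code.** For even $M\ge2$, the QAM alphabet of size $M^2$ is
$$\mathcal A_M=\{b+ib':\ b,b'\text{ odd integers},\ |b|,|b'|<M\}.$$
Put $\kappa=2\sum_{j,k}\|Q^jS^k\|$, and define
$$\mathcal C_M=\Big\{\text{the first $n$ rows of }\frac{L(a)}{\kappa M}\ :\ a\in\mathcal A_M^{T\times T}\Big\}.$$

**Proof of (c).** By the triangle inequality, $\|L(a)\|\le\kappa M$. So the power constraint holds.

Let $a\ne a'$ be two QAM arrays. The entries of $a-a'$ lie in $2\mathbb Z[i]$. By Lemma 3, the square matrix $\widetilde\Delta=L(a-a')/(\kappa M)$ satisfies $|\det\widetilde\Delta|^2\ge4^T(\kappa M)^{-2T}$. Its rows have length at most $2$. If $\Delta$ consists of its first $n$ rows, base times height gives
$$\det(\Delta\Delta^*)\ge4^{-(T-n)}|\det\widetilde\Delta|^2\ge(\kappa M)^{-2T}. \tag{10}$$
In particular, distinct arrays give distinct codewords. Thus
$$|\mathcal C_M|=M^{2T^2},\qquad\delta(\mathcal C_M)\ge(\kappa M)^{-2T}. \tag{11}$$

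The chosen $M$ lies between $2\rho^{r/(2T)}$ and $4\rho^{r/(2T)}$. This gives the stated bounds on $|\mathcal C_M|$, and also $\delta(\mathcal C_M)\ge(4\kappa)^{-2T}\rho^{-r}$. Apply (a) with the constant $u=(4\kappa)^{2T}$, enlarging $C$, and apply (b). ∎

This completes the proof of the theorem. We have not tried to optimize the constants or the shaping of the code.

## 6. The statements of Elia et al.

A family of codes indexed by $\rho\to\infty$ has *multiplexing gain* $r$ if $|\mathcal C|=\rho^{rT+o(1)}$. It has *diversity gain* $d$ if $P_e=\rho^{-d+o(1)}$.

**The tradeoff for all $T\ge n$.** Given a family of multiplexing gain $r\in[0,\ell]$, apply (b) with $r$ replaced by
$$r'=\min\Big\{\ell,\ \frac{\log(|\mathcal C|/2)}{T\log\rho}\Big\}.$$
Since $r'\to r$ and $d$ is continuous, $P_e\ge\rho^{-d(r)-o(1)}$. By (c), the codes $\mathcal C_M$ attain this bound.

**The sufficient condition [1, Theorem 3].** In our normalization, its hypothesis is that the family has multiplexing gain $r$ and $\delta(\mathcal C)\ge\rho^{-r-o(1)}$. Part (a) with $u=\rho^{o(1)}$, together with the preceding paragraph, shows that the diversity gain is exactly $d(r)$ for every $m$.

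**Codes from cyclic division algebras [1, Theorem 2].** Here one is given a cyclic division algebra $(\mathbb L/\mathbb Q(i),\sigma,\gamma)$ of degree $T$, with $\gamma\in\mathbb Z[i]$. The unnormalized codewords are
$$\sum_{k=0}^{T-1}S_\gamma^k\,\mathrm{diag}(\lambda_k,\sigma\lambda_k,\dots,\sigma^{T-1}\lambda_k).$$
The matrix $S_\gamma$ is $S$ with $\gamma$ in place of $g$, and each $\lambda_k$ is a QAM combination of a fixed integral basis of $\mathbb L/\mathbb Q(i)$.

For any nonzero array of coefficients in $\mathbb Z[i]$, this matrix represents a nonzero element of the division algebra, so it is invertible. Its determinant is an algebraic integer and is fixed by $\sigma$, exactly as in (8). The determinant is therefore a nonzero Gaussian integer. The proof of (11) used only this property and linearity. So (11) holds for these codes with their own constant $\kappa$, and they are optimal.

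**The rectangular constructions.** The first inequality in (10) holds for the differences of any square code and any choice of $n$ rows. So deleting rows preserves the sufficient condition. If a fixed number of codes are placed side by side, then $\Delta\Delta^*=\sum_b\Delta_b\Delta_b^*$, whose determinant is at least that of each summand. Restoring the power constraint costs only a constant factor, so this operation also preserves the condition.

**HEX alphabets.** In Section 5, replace $i$ by $\omega=e^{2\pi i/3}$ and take $p\equiv1\pmod{3T}$. Then $p$ is squarefree in $\mathbb Z[\omega]$, and $x^2+x+1$ has two distinct roots in $\mathbb F_p$, which replace $\pm\iota$. Nonzero elements of $\mathbb Z[\omega]$ have modulus at least $1$, so the proof goes through for every $T$.
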